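# Gaussian graphical models with determinantal vanishing ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every vertex separator of a graph forces certain minors of the covariance matrix to vanish on its Gaussian graphical model. We show that these minors generate the vanishing ideal, and form a Gröbner basis, for all graphs that can be drawn on a circle with crossings only inside cliques. This class includes all outerplanar graphs and all block graphs. The same holds for planar models with latent variables whose observed variables lie on the outer face. In contrast, we find chordal graphs with cliques of size five whose varieties need equations of exponential degree and have an NP-hard membership problem.

**Keywords:** Gaussian graphical models, vanishing ideals, conditional independence, latent variables, outerplanar graphs, Gröbner bases.

## 1. Introduction

The Gaussian graphical model of a graph $G$ consists of the covariance matrices whose inverses vanish at the non-edges of $G$. Often only a subset $O$ of the variables is observed, and the others are latent. The polynomial relations among the observed covariances form a prime ideal $I_{G,O}$, written $I_G$ when every variable is observed. These relations are what constraint-based methods use to test a model or to tell two models apart.

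Sturmfels and Uhler [SU10] began the systematic study of $I_G$. Its most natural elements are the minors that come from separation in $G$ [STD10], but these do not always generate it. Generators are known for a few families, including tree models [Sul08], generalized Markov chains [FRS16], block graphs [MS21] and cycles [CHM23]. The last two results settled conjectures from [SU10].

Coons, Maraj, Misra and Sorea [CMMS21] showed that the ideal of a symmetrically colored block graph is toric and is obtained from the uncolored ideal by adding linear forms. Biaggi, Draisma and Mišinová [BDM25] then classified the colored graphs with binomial ideals, all of which are block graphs. The binomial theory therefore stops at block graphs. Beyond them, even the uncolored ideal is poorly understood. For instance, gluing two graphs at one vertex can create generators of a new degree [MS21].

We determine the ideal for a much larger class. Place the observed vertices $O=[n]$ in order on a circle. We call $(G,O)$ *circular* if one of the following holds.

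- **(a)** Every vertex is observed, and whenever two edges cross as chords, their four endpoints form a clique.
- **(b)** The graph $G$ can be drawn in the disc without crossings, meeting the circle only in $O$.

Cut the circle at two distinct points, which may be vertices. The sets $A$ and $B$ of observed vertices on the two closed arcs form an *arc pair*. Let $\kappa(A,B)$ be the least number of vertices of $G$ that meet every path from $A$ to $B$.

**Theorem 1.1.** *Let $(G,O)$ be circular. Then $I_{G,O}$ is generated by the minors of size $\kappa(A,B)+1$ of the submatrices $\Sigma_{A,B}$, where $(A,B)$ runs over the arc pairs. These minors form a Gröbner basis with squarefree leading terms, and the quotient ring is normal and Cohen–Macaulay. In case* (a)*, $I_G$ is the conditional independence ideal of $G$.*

This covers block graphs, cycles and latent trees in one statement. It also covers all outerplanar graphs and, for example, grids observed along their boundary. The generators have degree at most $n/2+1$, and membership in the variety is decided by $O(n^2)$ rank computations. Our second result shows that nothing comparable holds for all graphs, or even for decomposable models with small cliques.

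**Theorem 1.2.** *For each $m\ge1$ there is a chordal graph $H_m$ with $8m+1$ vertices and clique number five such that the elements of $I_{H_m}$ of degree less than $2^m$ do not cut out its variety, even as a set. Moreover, it is NP-hard to decide, given $m$ and a rational positive semidefinite matrix, whether the matrix lies in this variety.*

To prove Theorem 1.1, we arrange the covariances on a Möbius strip and study rank conditions on rectangles in that strip. We show that such conditions define prime ideals by removing one variable at a time. We then build circular models by operations that preserve this class of ideals.

Several ingredients have precedents. For cycles, our leading terms and the Möbius strip appear in [CHM23], whose proof depends on knowing the degree of the variety in advance. Rank conditions on a periodic strip were studied by Snider [Sni10]. Our induction is a form of geometric vertex decomposition and biliaison [Knu08, KMY09, GMN13]. Our permutations and graph operations are modelled on those of planar electrical networks [CGV96, CIM98], and our varieties are close relatives of Lam's electroid varieties [Lam18]. As we recall it, [SSS] shows that the latter are reduced and irreducible. We use no results from the works cited in this paragraph.

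**Structure of the paper.** Section 2 contains preliminaries, and Section 3 gives examples and the term order. Section 4 introduces Möbius ladders, and Section 5 determines their ideals. We prove Theorem 1.1 in Section 6 and Theorem 1.2 in Section 7, which ends with a discussion.

## 2. Preliminaries

### 2.1. The vanishing ideal of a graphical model

Let $\mathcal L_G$ be the space of complex symmetric matrices $K$, indexed by the vertices of $G$, that vanish at all non-edges.

**Definition 2.1.** The variety $X_{G,O}$ is the Zariski closure of the set of submatrices $(K^{-1})_{O,O}$ with $K\in\mathcal L_G$ invertible. Its ideal in $S=\mathbb C[\sigma_{ij}: i\le j \text{ in } O]$ is $I_{G,O}$. We omit $O$ when all vertices are observed.

The variety $X_{G,O}$ is irreducible and contains the identity. The covariance matrices of the statistical model are Zariski dense in it. For an irreducible variety $X$ of symmetric matrices that contains an invertible matrix, $X^{-1}$ denotes the closure of the set of inverses. With $H$ the set of latent vertices, $X_{G,O}^{-1}$ is the closure of the set of Schur complements
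$$K_{O,O}-K_{O,H}K_{H,H}^{-1}K_{H,O},\qquad K\in\mathcal L_G. \tag{2.1}$$

**Lemma 2.2.** *If $O\subseteq O'$, then $X_{G,O}=\{\Sigma:\Sigma\oplus0\in X_{G,O'}\}$.*

*Proof.* The variety $X_{G,O'}$ is stable under $\Sigma\mapsto D\Sigma D$ for invertible diagonal $D$, and hence for all diagonal $D$. So its projection to the $O\times O$ block equals the right-hand side, which is closed. ∎

### 2.2. Separation and minors

In the definition of $\kappa(A,B)$, a vertex of $A\cap B$ counts as a path. We use the undirected case of the trek separation theorem.

**Theorem 2.3** [STD10]**.** *For $A,B\subseteq O$, the rank of $\Sigma_{A,B}$ at a generic point of $X_{G,O}$ is $\kappa(A,B)$.*

The *conditional independence ideal* of $G$ is generated by the minors of size $|C|+1$ of $\Sigma_{A\cup C,B\cup C}$, for all partitions $(A,B,C)$ of the vertices in which $C$ separates $A$ from $B$. It is contained in $I_G$. When all vertices are observed, it contains the minors in Theorem 1.1.

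## 3. Circular Graphs and Arc Minors

Complete graphs and outerplanar graphs satisfy condition (a). The condition is preserved by gluing two graphs at a vertex, since we can insert the second graph directly after that vertex in the cyclic order. In particular, block graphs satisfy (a).

**Example 3.1.** Let $G$ be the union of the four-cycles $1237$ and $3456$. The arc pair $A=\{1,2,3,4,5\}$, $B=\{5,6,7,1\}$ is separated by $\{1,3,5\}$, and $\kappa(A,B)=3$. So the minor with rows $1,2,4,5$ and columns $5,6,7,1$ lies in $I_G$. Up to relabelling, this is the unexpected quartic generator found in [MS21].

From now on the indices of $\sigma_{ij}$ are integers read modulo $n$. Every submatrix we consider has its entries in the strip $0\le j-i\le n$. Two cells of this strip carry the same variable exactly when they differ by a power of the map $(i,j)\mapsto(j,i+n)$. The variables thus fill a Möbius strip.

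Give $\sigma_{ij}$ the weight $(j-i-n/2)^2$ for $0\le j-i\le n$. This is well defined. Fix a term order that refines this weight.

**Lemma 3.2.** *For integers $i_r<\dots<i_1\le j_1<\dots<j_r\le i_r+n$, the minor with these rows and columns has the squarefree leading monomial $\sigma_{i_1j_1}\cdots\sigma_{i_rj_r}$.*

*Proof.* The term indexed by a permutation $\pi$ has weight equal to a constant minus $2\sum_t i_tj_{\pi(t)}$. By the rearrangement inequality, this is largest only for the identity. The chords $\{i_t,j_t\}$ are pairwise disjoint modulo $n$, so the monomial is squarefree. ∎

We call this monomial the *antidiagonal* of the minor, and we call its chords a *nested family*.

## 4. Properties of Möbius Ladders

Throughout this section and the next, $\equiv$ denotes congruence modulo $2n$, and $x_+=\max(x,0)$.

### 4.1. Permutations

Let $\mathcal W$ be the set of maps $w:\mathbb Z\to\mathbb Z$ with $w(w(p))=p+2n$ for all $p$. Each is a bijection that commutes with translation by $2n$. Put
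$$N_w(p,q)=\#\{m>p: w(m)\le q\},$$
$$\ell(w)=\tfrac12\,\#\{(m,m'):1\le m\le 2n,\ m<m',\ w(m)>w(m')\}.$$
The function $N_w$ determines $w$, and it satisfies
$$N_w(p,q)-N_w(q,p+2n)=q-p-n. \tag{4.1}$$
Indeed, the left side equals $\#\{m>p:w(m)\le q\}-\#\{m\le p:w(m)>q\}$, so it has the form $q-p-d$ for a constant $d$. Adding the same identity at $(q,p+2n)$ gives $d=n$.

Fix $k\in\mathbb Z$, and let $s$ exchange $p$ and $p+1$ for every $p\equiv k$. We call a pair $(p,q)$ *regular* if $p\not\equiv k$ and $q\not\equiv k$.

**Lemma 4.1.** *Let $w\in\mathcal W$.*

1. *Exactly two elements $x\in\mathcal W$ have $N_x=N_w$ at all regular pairs, namely $w$ and $sws$. One of them, $w^-$, has $w^-(k)<w^-(k+1)$. The other, $w^+$, has the reverse inequality, and $\ell(w^+)=\ell(w^-)+1$.*
2. *For all $q$ we have $N_{w^-}(k,q)=\max\{N_{w^-}(k+1,q),\,N_{w^-}(k-1,q)-1\}$.*
3. *If $x\in\mathcal W$ has $N_x\ge N_{w^-}$ at all regular pairs, then $N_x\ge N_{w^-}$ everywhere. In particular, $N_{w^+}\ge N_{w^-}$.*

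*Proof.* (1) The numbers $w(k)$ and $w(k+1)$ lie in different $s$-orbits. Otherwise $w$ would translate $\{k,k+1\}$ by some $2nd$, and $w^2$ would translate it by $4nd\ne2n$. Hence $s$ preserves their order, and exactly one of $w$ and $sws$ is increasing on $\{k,k+1\}$. In passing from this one to the other, each of the two multiplications by $s$ adds one inversion per period. This gives the formula for $\ell$.

The values of $N_x$ at regular pairs carry the same information as the numbers $|x(P)\cap Q|$ for $s$-orbits $P$ and $Q$. So $w$ and $sws$ have the same values there. Suppose that $x$ has them too. After replacing $x$ by $sxs$ if necessary, $x(m)$ and $w(m)$ lie in the same orbit for every $m$. If $x(m)\neq w(m)$, put $m'=w(m)$. Then $x(m)=s(m')\ne m'$, and $x(s(m'))=m+2n=w(m')$. So $w(s(m'))$ and $w(m')$ lie in one orbit, contradicting the first paragraph. Thus $x=w$.

(2) Every $x\in\mathcal W$ satisfies this formula with $\ge$ in place of $=$. Equality holds unless $x(k+1)\le q<x(k)$.

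(3) By the proof of (2), the inequality extends to pairs with $p\equiv k$ and $q\not\equiv k$. By (4.1) it extends to pairs with $p\not\equiv k$ and $q\equiv k$. Applying (2) once more gives the remaining pairs. ∎

### 4.2. Ladders

**Definition 4.2.** A *ladder* is a $2n$-periodic sequence of integers $h=(h_p)_{p\in\mathbb Z}$ such that $h_p-p$ is even and
$$|h_{p+1}-h_p|=1,\qquad h_p\ge-1,\qquad h_p+h_{p+n}\le n.$$

Put $a_p=(p-h_p)/2$ and $b_p=(p+h_p)/2$. Exactly one of these increases by one when $p$ does. For $p,q\in\mathbb Z$, the *rectangle* $M^h(p,q)$ is the possibly empty matrix
$$M^h(p,q)=(\sigma_{ij}),\qquad b_q-n<i\le a_p,\quad b_p<j\le a_q.$$
We record four consequences of the definition.

- **(R1)** Every rectangle lies in the strip $0\le j-i\le n$, because $h_p,h_q\ge-1$.
- **(R2)** The rectangle $M^h(q,p+2n)$ is the transpose of $M^h(p,q)$.
- **(R3)** For all $p,q$, we have $a_q\ge b_p$ or $b_q-n\le a_p$. Indeed, both hold for $q=p+n$. The first persists as $q$ increases and the second as $q$ decreases.
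- **(R4)** If $p\equiv q$, then $M^h(p,q)$ is empty when $h_p\ge0$, and is at most a single row or column when $h_p=-1$. Indeed, for $q=p+2nd$ it has $(nd-h_p)_+$ columns and $(n-nd-h_p)_+$ rows.

For a symmetric matrix $\Sigma$ over a field, define
$$N^h_\Sigma(p,q)=(a_q-b_p)_++(b_q-n-a_p)_+-\operatorname{rank}M^h(p,q).$$
If $a_q\ge b_p$ and $b_q-n\le a_p$, this is the dimension of the kernel of the rectangle. We write $N_0^h$ for the function of the zero matrix.

**Lemma 4.3.** *There is a unique $w^h(\Sigma)\in\mathcal W$ whose function $N_w$ equals $N_\Sigma^h$.*

*Proof.* Take a vector space with basis $e_j,f_i$ for $i,j\in\mathbb Z$. Put $g_j=e_j+\sum_{i=j-n}^{j}\sigma_{ij}f_i$ and
$$F_p=\langle e_j,f_i: j>b_p,\ i>a_p\rangle,\qquad F'_q=\langle g_j,f_i: j\le a_q,\ i\le b_q-n\rangle.$$
A vector in $F_p\cap F'_q$ is specified by a kernel vector of $M^h(p,q)$ and by free coefficients of the $f_i$ with $a_p<i\le b_q-n$. Thus $N:=N^h_\Sigma$ is given by $N(p,q)=\dim(F_p\cap F_q')$.

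The space $F_p$ is a hyperplane in $F_{p-1}$, and $F'_q$ increases with $q$. Hence $N(p-1,q)-N(p,q)$ lies in $\{0,1\}$ and is nondecreasing in $q$. We have $N(p,q)=0$ for $q\ll p$ and $N(p,q)=q-p-n$ for $q\gg p$. So the difference jumps at a unique value $q=w(p)$, and $N(p,q)=\#\{m>p:w(m)\le q\}$.

By (R2), the function $N$ satisfies (4.1). Its mixed second differences at $(p,q)$ and $(q,p+2n)$ therefore agree. This says that $w(p)=q$ implies $w(q)=p+2n$. ∎

### 4.3. Corners

We call $k$ a *corner* of $h$ if $h_{k-1}=h_{k+1}=h_k+1$ and $h_k+h_{k+n}<n$. By parity, adding $2$ to $h_p$ for all $p\equiv k$ then gives a ladder $h'$. If some $p$ has $h_p+h_{p+n}<n$, then any such $p$ with $h_p$ minimal is a corner.

Fix a corner $k$, and put $a=a_k$, $b=b_k+1$ and $y=\sigma_{ab}$. At $p=k-1,k,k+1$, the pair $(a_p,b_p)$ takes the values
$$(a-1,b-1),\qquad(a,b-1),\qquad(a,b).$$
For $h'$, the middle value becomes $(a-1,b)$.

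It follows that $y$ can occur in $M^h(p,q)$ only as the bottom left entry when $p\equiv k$, or as the top right entry when $q\equiv k$. It occurs in no rectangle of $h'$. At regular pairs, $h$ and $h'$ have the same rectangles.

Suppose that $q\not\equiv k$ and that $M^h(k,q)$ is nonempty. Then, for a column $x$ and a row $z$,
$$M^h(k,q)=\begin{pmatrix}x&M'\\ y&z\end{pmatrix},\qquad M^h(k-1,q)=\begin{pmatrix}x&M'\end{pmatrix},\qquad M^h(k+1,q)=\begin{pmatrix}M'\\ z\end{pmatrix}, \tag{4.2}$$
where $M'=M^{h'}(k,q)$. For each of these four rectangles, $N$ is the dimension of the kernel.

The next lemma drives the induction.

**Lemma 4.4.** *Let $\Sigma$ be a symmetric matrix over a field $F$. For $t\in F$, let $w_t$ be the permutation for $h$ of the matrix obtained by setting $y=t$. Let $w_\infty=w^{h'}(\Sigma)$. Then $w_t=w_\infty^+$ for exactly one $t\in F\cup\{\infty\}$, and $w_t=w_\infty^-$ for all others.*

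*Proof.* The functions $N_{w_t}$ agree at regular pairs. By Lemma 4.1, each $w_t$ is either $u=w_\infty^-$ or $w_\infty^+$. Let $q$ be the largest element of the $s$-orbit of $u(k)$. Then $q\not\equiv k$ and $u(k)\le q<u(k+1)$. So for each $N=N_{w_t}$ we have
$$N(k-1,q)-N(k+1,q)=1. \tag{4.3}$$
Moreover, $w_t=w_\infty^+$ if and only if $N(k,q)=N(k+1,q)+1$.

We claim that $M^h(k,q)$ is nonempty, using (R3) for $h'$. If it has no columns, then $a_q<b$, so $b_q-n<a$ and the left side of (4.3) is $0$. If it has no rows, then $b_q-n\ge a$, so $a_q\ge b$ and the left side is $2$. This proves the claim.

Thus (4.2) applies. Equation (4.3) says that $x$ is in the column space of $M'$ if and only if $z$ is in the row space of $M'$.

Suppose both are. Then $w_\infty=u$. The rank of $M^h(k,q)$ equals that of $M'$ for exactly one value of $y$, and this is the only $t$ with $w_t=w_\infty^+$.

Suppose neither is. Then $w_\infty=w_\infty^+$. For every value of $y$, the rank of $M^h(k,q)$ exceeds that of $M'$ by two, so $w_t=u$ for all $t\in F$. ∎

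We refer to this unique $t$ as the *exceptional value*.

## 5. Gröbner Bases of Ladder Ideals

We call $w\in\mathcal W$ *admissible* for $h$ if $r^h_w:=N_0^h-N_w$ is nonnegative. In that case, let $\mathcal M_w^h$ be the set of minors of size $r_w^h(p,q)+1$ of the rectangles $M^h(p,q)$. Let $I_w^h\subseteq S$ be the ideal they generate, and let $J_w^h$ be the ideal generated by their antidiagonals. The zero set of $I^h_w$ is
$$Y_w^h=\{\Sigma: N_\Sigma^h\ge N_w\}.$$
By (R2) and (4.1), the pairs $(p,q)$ and $(q,p+2n)$ contribute the same minors.

**Theorem 5.1.** *Let $w$ be admissible for $h$.*

1. *The ring $S/I_w^h$ is a normal Cohen–Macaulay domain, and $I^h_w$ has height $\ell(w)$.*
2. *The generic point $\Sigma$ of $Y_w^h$ has $w^h(\Sigma)=w$.*
3. *The initial ideal of $I_w^h$ is $J_w^h$.*
4. *If $k$ is a corner of $h$, then $Y^h_{w^-}$ is the closure of the set obtained from $Y_w^h$ by changing the entry $y$ arbitrarily.*

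*Proof.* We induct on $\sum_{p=1}^{2n}(n-h_p-h_{p+n})$. Lemma 3.2 gives $J_w^h\subseteq\operatorname{in}(I_w^h)$. So for (3) it suffices to find an ideal inside $J_w^h$ with the same Hilbert series as $I_w^h$.

If the sum is zero, then $a_{p+n}=b_p$ and $b_{p+n}=a_p+n$ for all $p$. All rectangles are empty, and $N_0^h(p,q)=(q-p-n)_+$. By (4.1), every $N_w$ is at least this function. So the only admissible permutation is $w(p)=p+n$, and the claims hold.

Otherwise, let $k$ be any corner and put $u=w^-$. Let $\mathcal M_{\rm reg}$ consist of the minors in $\mathcal M^h_w$ that come from regular pairs. This set does not change if we replace $h$ by $h'$ or $w$ by $u$. By Lemma 4.1(3), $u$ is admissible for both $h$ and $h'$, and $Y_u^h=Y_u^{h'}$.

We claim that $\mathcal M_u^{h'}=\mathcal M_{\rm reg}$. A minor from a non-regular pair may be taken to come from a nonempty rectangle $M^{h'}(k,q)$, and then $q\not\equiv k$ by (R4). By (4.2) and Lemma 4.1(2),
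$$r_u^{h'}(k,q)=\min\{r_u^h(k-1,q),\ r_u^h(k+1,q)\}.$$
So this minor also comes from $(k-1,q)$ or $(k+1,q)$, as claimed.

Write $S=S'[y]$. The ideal $I_u^{h'}$ is generated by elements of $S'$, so $S/I_u^{h'}=R[y]$ for a quotient $R$ of $S'$. By induction, $R$ is a normal Cohen–Macaulay domain.

Apply Lemma 4.4 to the generic point of $R$, over the field $F=\operatorname{Frac}R$. By induction $w_\infty=u$. Hence the exceptional value is an element $\phi\in F$.

*Case 1: $w=u$.* The ideal $I_w^h$ contains the prime ideal $I_u^{h'}$ and has the same zero set, so the two are equal. This gives (1) and (4). Part (3) follows from $J_w^h\supseteq J_u^{h'}$. Part (2) holds because $y\ne\phi$ in $F(y)$.

For the remaining cases we have $w=w^+$. Let $Q$ be the kernel of the map $S\to R[\phi]$ that sends $y$ to $\phi$. Since $w_\phi=w$, we have $I_w^h\subseteq Q$. We will show that $I_w^h=Q$. This gives (2) and (4), and it shows that $I_w^h$ is prime of height $\ell(u)+1=\ell(w)$.

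*Case 2: $w=w^+$ is not admissible for $h'$.* Apply Lemma 4.4 to the zero matrix. For this matrix $N_{w_0}\ge N_w$ and $N_{w_\infty}\not\ge N_w$. So its exceptional value is $0$, and $w_1=w_\infty$.

Hence some minor in $\mathcal M_w^h$ is nonzero at the matrix with $y=1$ and all other variables zero. At this matrix every rectangle has rank at most one, by (R4) and the description of where $y$ occurs. So that minor is $y$ itself.

It follows that $\phi=0$ and $I_w^h=Q=I_u^{h'}+(y)$. Thus $S/I^h_w=R$ and $J_w^h\supseteq J_u^{h'}+(y)$, which proves (1) and (3).

*Case 3: $w=w^+$ is admissible for $h'$.* Let $\mathfrak p\subset R$ be the ideal generated by $\mathcal M_w^{h'}$. By induction, $\mathfrak p$ is a prime of height one, and $R/\mathfrak p$ is normal and Cohen–Macaulay.

Each $\Delta\in\mathcal M_w^{h'}\setminus\mathcal M_{\rm reg}$ is a minor of some $M'$ as in (4.2), and $r^h_w(k,q)=r_w^{h'}(k,q)+1$. Adding the first column and last row of $M^h(k,q)$ gives a minor $\pm(y\Delta+\Delta')\in\mathcal M_w^h$ with $\Delta'\in S'$. Its antidiagonal is $y$ times that of $\Delta$. It lies in $Q$, so $\Delta'=-\phi\Delta$ in $R$. Consequently $\phi$ is homogeneous of degree one, and
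$$\phi\,\mathfrak p\subseteq R,\qquad I_w^h/I_u^{h'}\supseteq(y-\phi)\,\mathfrak p[y],\qquad J_w^h\supseteq J_u^{h'}+yJ_w^{h'}. \tag{5.1}$$

*The ideal is prime.* Suppose that $\phi\in R$. Reducing modulo $\mathfrak p$ gives a matrix over $\operatorname{Frac}(R/\mathfrak p)$ on which $I_w^h$ vanishes, with a finite value of $y$. By induction this matrix has $w_\infty=w=w^+$. By Lemma 4.4 its permutation for $h$ is $u$. This is impossible, because $N_u\not\ge N_w$.

So $\phi\notin R$. Since $R$ is normal and $\phi\mathfrak p\subseteq R$, the function $\phi$ has a simple pole along $\mathfrak p$ and no other pole.

Let $g\in R[y]$ vanish at $\phi$, and write $g=(y-\phi)g_1$ in $F[y]$. Gauss's lemma at each height one prime of $R$ shows that $g_1\in\mathfrak p[y]$. Together with (5.1), this gives $I_w^h=Q$. With $T=R[\phi]=S/I_w^h$, we obtain an exact sequence
$$0\longrightarrow\mathfrak p[y](-1)\xrightarrow{\ y-\phi\ }R[y]\longrightarrow T\longrightarrow0. \tag{5.2}$$

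*The Gröbner basis.* By (5.2), the Hilbert series of $T$ is
$$\operatorname{Hilb}(R)+\frac{t}{1-t}\operatorname{Hilb}(R/\mathfrak p).$$
Since $J_u^{h'}\subseteq J_w^{h'}$, induction shows that $S/(J_u^{h'}+yJ_w^{h'})$ has the same series. Now (3) follows from (5.1).

*The Cohen–Macaulay property.* Let $d=\dim R=\dim T$. The rings $R$ and $R/\mathfrak p$ have depths $d$ and $d-1$, so $\mathfrak p$ has depth $d$. The first two modules in (5.2) have depth $d+1$, so $T$ has depth $d$.

*Normality.* By Serre's criterion, it suffices to show that $T_{\mathfrak q}$ is regular for each height one prime $\mathfrak q$ of $T$. Put $\mathfrak q_0=\mathfrak q\cap R$. If $\mathfrak p\not\subseteq\mathfrak q_0$, then $T_{\mathfrak q}$ is a localization of $R$ and we are done.

Otherwise $\mathfrak q_0$ contains both $\mathfrak p$ and $\phi\mathfrak p$, so $T/\mathfrak q_0T=(R/\mathfrak q_0)[y]$ by (5.2). Thus $\mathfrak q=\mathfrak q_0T$, and $\mathfrak q_0$ has height two. Since $R/\mathfrak p$ is normal, the maximal ideal of $R_{\mathfrak q_0}$ is generated by $\mathfrak p$ and one further element $\xi$.

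Let $\pi$ be a column of generators of $\mathfrak p$. As $\phi\mathfrak p\subseteq\mathfrak q_0$, there is a matrix $C$ over $R_{\mathfrak q_0}$ such that $\xi$ divides every entry of $(\phi\,\mathrm{Id}-C)\pi$. The determinant of $\phi\,\mathrm{Id}-C$ is monic in $\phi$, so it is a unit of $T_{\mathfrak q}$. Hence $\mathfrak p\subseteq\xi T_{\mathfrak q}$, and $\xi$ generates the maximal ideal of $T_{\mathfrak q}$. ∎

## 6. Vanishing Ideals of Circular Graphs

We now specialize to two ladders, both equal to $0$ at even positions. At odd positions, the ladder $h^{\rm cl}$ equals $-1$ and the ladder $h^{\rm op}$ equals $1$.

Put vertex $i$ at position $2i-1$ on a circle of length $2n$. For $p<q<p+2n$, let $A$ and $B$ be the sets of vertices on the closed arcs $[q-2n,p]$ and $[p,q]$. All arc pairs with both members nonempty arise in this way. The rectangle of $h^{\rm cl}$ at $(p,q)$ has rows $A$ and columns $B$. The rectangle of $h^{\rm op}$ has rows $B^c$ and columns $A^c$, which are the two open arcs.

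For all other $(p,q)$, the rectangles are empty or consist of one full row or column of the matrix.

We say that a variety is *defined by closed arcs* if it is the solution set of upper bounds on the ranks of the blocks $(A,B)$. It is *defined by open arcs* if the same holds for the blocks $(B^c,A^c)$.

**Lemma 6.1.** *Let $X$ be an irreducible variety of symmetric matrices that contains an invertible matrix. Let $w$ be the permutation of its generic point for $h^{\rm cl}$. The following are equivalent:*

1. *$X$ is defined by closed arcs;*
2. *$X=Y_w^{h^{\rm cl}}$;*
3. *$X^{-1}$ is defined by open arcs;*
4. *$X^{-1}=Y_w^{h^{\rm op}}$.*

*Proof.* Let $K=\Sigma^{-1}$. Multiplication by $\Sigma$ identifies the kernel of $\Sigma_{A,B}$ with the kernel of $K_{B^c,A^c}$. So $N_\Sigma^{h^{\rm cl}}$ and $N_K^{h^{\rm op}}$ agree for $p<q<p+2n$. Both vanish for $q\le p$, so they agree everywhere by (4.1).

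Hence inversion identifies the invertible matrices in $Y_w^{h^{\rm cl}}$ with those in $Y_w^{h^{\rm op}}$. Both varieties are irreducible by Theorem 5.1, so (2) and (4) are equivalent.

The variety $Y_w^{h^{\rm cl}}$ contains $X$ and is defined by bounding each block by its generic rank on $X$. The bounds on full rows and columns are vacuous. So (1) and (2) are equivalent, and likewise (3) and (4). ∎

**Proposition 6.2.** *If $G$ satisfies condition* (a)*, then $X_G$ is defined by closed arcs.*

*Proof.* We show that $\mathcal L_G=X_G^{-1}$ is defined by open arcs. It suffices to find, for each non-edge $\{i,j\}$, two complementary open arcs $P\ni i$ and $P'\ni j$ with no edge between them.

On each of the two arcs from $i$ to $j$, cut at the neighbor of $i$ that is closest to $j$. If there is no such neighbor, cut in the gap next to $i$. Then $i$ has no neighbor in $P'$.

Any other vertex $v\in P$ lies between $i$ and a neighbor $c$ of $i$ at which we cut. An edge from $v$ to $v'\in P'$ would cross $\{i,c\}$. Condition (a) would then make $v'$ a neighbor of $i$, a contradiction. ∎

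**Proposition 6.3.** *If $(G,O)$ satisfies condition* (b)*, then $X_{G,O}$ is defined by closed arcs.*

*Proof.* We induct on the total number of vertices and edges, with latent vertices counted twice. The claim is trivial for $n=1$, so let $n\ge2$. We use Lemma 6.1 freely.

*Case 1: an observed vertex $v$ is isolated.* By (2.1), $X_{G,O}^{-1}$ consists of the block diagonal matrices with one block in $X^{-1}_{G-v,O-v}$ and an arbitrary entry at $(v,v)$. The vanishing of the off-diagonal entries in row $v$ is an open arc condition. Given this, each open arc condition for $O-v$ is also one for $O$.

*Case 2: a latent vertex $v$ lies on a face that contains an arc of the circle.* We can redraw $G$ with $v$ on that arc. By induction, $X_{G,O\cup v}$ is defined by closed arcs. By Lemma 2.2, $X_{G,O}$ is obtained by setting row and column $v$ to zero in these conditions. Deleting $v$ from an arc pair gives an arc pair, so the resulting conditions have the required form.

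*Case 3: an edge $e$ joins consecutive observed vertices $i$ and $i+1$.* By induction, $X_{G-e,O}^{-1}=Y_w^{h^{\rm op}}$ for some $w$. By (2.1), $X_{G,O}^{-1}$ is the closure of the set obtained from it by changing the entry $(i,i+1)$ arbitrarily. This entry belongs to the corner $k=2i$ of $h^{\rm op}$. Theorem 5.1(4) gives $X_{G,O}^{-1}=Y_{w^-}^{h^{\rm op}}$.

It remains to show that some case applies. Suppose that Cases 1 and 2 do not. At each observed vertex, the first edge counted from the circle borders a face that contains an arc of the circle. Its other endpoint is therefore observed.

Choose an edge between observed vertices, and an arc between its endpoints, with as few observed vertices inside the arc as possible. A vertex inside the arc would have an observed neighbor. By planarity this neighbor lies on the closed arc, which contradicts minimality. So Case 3 applies. ∎

*Proof of Theorem 1.1.* By Propositions 6.2 and 6.3 and Lemma 6.1, we have $X_{G,O}=Y_w^{h^{\rm cl}}$, where $w$ is the permutation of the generic point. By Theorem 2.3, the set $\mathcal M_w^{h^{\rm cl}}$ consists exactly of the minors in the statement. By Theorem 5.1, they generate a prime ideal, which must be $I_{G,O}$. The other assertions follow from Theorem 5.1, Lemma 3.2 and Section 2.2. ∎

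We call a nested family of $r$ chords $\{i_t,j_t\}$ *routable* if $\kappa(\{i_1,\dots,i_r\},\{j_1,\dots,j_r\})=r$.

**Corollary 6.4.** *Let $(G,O)$ be circular.*

1. *The initial ideal of $I_{G,O}$ is generated by the monomials of the nested families that are not routable.*
2. *Among the sets of chords and loops in which every nested family is routable, the largest have $\dim X_{G,O}$ elements, and their number is $\deg X_{G,O}$.*
3. *Two circular models on the same cyclically ordered set have the same variety if and only if their functions $\kappa$ agree on arc pairs.*

*Proof.* The antidiagonal of each generator in Theorem 1.1 is not routable. Conversely, a nested family that is not routable is the antidiagonal of a minor in $I_{G,O}$, by Theorem 2.3. This proves (1), and (2) is its Stanley–Reisner reformulation. Part (3) follows from Theorems 1.1 and 2.3. ∎

## 7. Chordal Graphs with Equations of Exponential Degree

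The graph $H_m$ has vertices $z_0,\dots,z_m$ and, for each $1\le i\le m$, two vertices $f_i,f_i'$ and a set $V_i$ of five vertices. Its maximal cliques are
$$\{z_{i-1},z_i,f_i,f_i',v\},\qquad v\in V_i.$$
It is chordal and has $8m+1$ vertices. Let $O=\{z_0,z_m\}\cup V_1\cup\dots\cup V_m$ and $X=X_{H_m,O}$. By Lemma 2.2, $X$ is the section of $X_{H_m}$ on which the other rows and columns vanish. So it suffices to prove both claims of Theorem 1.2 for $X$.

We need the *pentad* of a symmetric $5\times5$ matrix $\Omega=(\omega_{ij})$:
$$P(\Omega)=\sum_{C}\operatorname{sgn}(C)\prod_{\{i,j\}\in C}\omega_{ij}.$$
The sum runs over the twelve five-cycles on $[5]$, and the sign is that of any permutation listing the cycle. The two-factor model on five variables is Zariski dense in the irreducible hypersurface $P=0$ [DSS07]. Let $E$ be the adjacency matrix of the cycle $12345$, and let $\mathbf 1$ be the all-ones vector.

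**Lemma 7.1.** *For all $\Omega$ and $x$, the polynomial $P(\Omega-txx^{\mathsf T})$ has degree at most two in $t$. Moreover, $P(E-t\mathbf 1\mathbf 1^{\mathsf T})=1-5t+5t^2$.*

*Proof.* Expand according to the set $F$ of edges at which we choose an entry of $\Omega$. The accompanying monomial in $t$ and $x$ depends only on $F$. Up to the sign $(-1)^{5-|F|}$, its coefficient is the signed number of five-cycles that contain $F$.

This number is zero if a transposition preserves $F$. That happens when $|F|\le2$, and when $F$ is a two-edge path together with a disjoint edge. The other subsets of the cycle $12345$ are five paths with three edges, five paths with four edges, and the whole cycle. Each lies in that cycle only. ∎

Let $\theta$ consist of nonzero scalars $\lambda,\psi_0$, vectors $\alpha_i,\beta_i\in\mathbb C^5$ and symmetric $5\times 5$ matrices $D_i$. For $\psi\in\mathbb C$, define a symmetric matrix $\Sigma(\theta,\psi)$ indexed by $O$ as follows:
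$$\sigma_{z_0z_0}=\psi_0,\qquad \sigma_{z_0z_m}=\lambda\psi_0,\qquad\sigma_{z_mz_m}=\lambda^2\psi,$$
$$\Sigma_{V_i,z_0}=\psi_0\beta_i,\qquad\Sigma_{V_i,z_m}=\lambda\alpha_i,\qquad\Sigma_{V_i,V_i}=D_i,\qquad\Sigma_{V_i,V_j}=\alpha_i\beta_j^{\mathsf T}\ \ (i<j).$$
The parameters $\theta$ and $\psi$ can be recovered continuously from this matrix.

**Lemma 7.2.** *The variety $X$ is the Euclidean closure of the set of matrices $\Sigma(\theta,\psi_m)$ for which there exist $\psi_1,\dots,\psi_{m-1}$ such that, for all $i$, we have $\psi_i\neq\psi_{i-1}$ and*
$$P\Big(D_i-\psi_{i-1}\beta_i\beta_i^{\mathsf T}-\frac{(\alpha_i-\psi_{i-1}\beta_i)(\alpha_i-\psi_{i-1}\beta_i)^{\mathsf T}}{\psi_i-\psi_{i-1}}\Big)=0. \tag{7.1}$$

*Proof.* List the vertices $z_i$ first, then the $f_i$ and $f_i'$, then the sets $V_i$. The earlier neighbors of each vertex form a clique. So the model is obtained by regressing each variable on its earlier neighbors, with independent errors [Lau96].

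For generic parameters, we may rescale the variables at $z_1,\dots,z_m$ so that $Z_i=Z_{i-1}+\xi_i$ with independent increments $\xi_i$. The observed variable at $z_m$ is then $\lambda Z_m$. Put $\psi_i=\operatorname{Var}Z_i$.

The vector at $V_i$ is $\beta_iZ_{i-1}+\gamma_i\xi_i+\eta_i$. Here $\beta_i$ and $\gamma_i$ are arbitrary, and the $\eta_i$ are independent of one another and of the $Z_j$. The covariance matrix of each $\eta_i$ ranges over the two-factor model.

Let $\alpha_i=\psi_{i-1}\beta_i+(\psi_i-\psi_{i-1})\gamma_i$, and let $D_i$ be the covariance matrix at $V_i$. Then the observed covariance matrix is $\Sigma(\theta,\psi_m)$, and the argument of $P$ in (7.1) is the covariance matrix of $\eta_i$.

So the set in the statement is the image of an irreducible variety in which the statistical parameters are Zariski dense. It is constructible, and hence its Euclidean and Zariski closures both equal $X$. ∎

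*Proof of Theorem 1.2.* Given positive integers $c_1,\dots,c_m$, let $\theta_c$ be the point with
$$\lambda=\psi_0=1,\qquad\alpha_i=\mathbf 1,\qquad\beta_i=0,\qquad D_i=5\,\mathrm{Id}+c_i^{-1}E.$$
By Lemma 7.1, for any $\theta$ and $\psi_{i-1}$, equation (7.1) has degree at most two in $1/(\psi_i-\psi_{i-1})$. At $\theta_c$ it does not otherwise depend on $\psi_{i-1}$, and it has the two simple solutions
$$\psi_i-\psi_{i-1}=c_i\,\frac{5\pm\sqrt5}{2}.$$

We solve these equations successively for $i=1,\dots,m$. For $\theta$ in a neighborhood $U$ of $\theta_c$, there are exactly $2^m$ solutions, and they depend continuously on $\theta$. Denote their last coordinates by $g_\epsilon(\theta)$, for $\epsilon\in\{\pm1\}^m$.

The union of the graphs of the $g_\epsilon$ is closed in $U\times\mathbb C$. Lemma 7.2 therefore gives, for $\theta\in U$,
$$\Sigma(\theta,\psi)\in X\iff\psi=g_\epsilon(\theta)\text{ for some }\epsilon, \tag{7.2}$$
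where
$$g_\epsilon(\theta_c)=1+\frac52\sum_ic_i+\frac{\sqrt5}{2}\sum_i\epsilon_ic_i.$$

First take $c_i=2^i$. The $2^m$ numbers $g_\epsilon(\theta_c)$ are then distinct. So the line $\psi\mapsto\Sigma(\theta_c,\psi)$ meets $X$ in exactly $2^m$ points. A polynomial of degree less than $2^m$ that vanishes on $X$ must vanish on the whole line. Such polynomials cannot cut out $X$.

Now let the $c_i$ be arbitrary, and put $\psi=1+\frac52\sum_ic_i$. The matrix $\Sigma(\theta_c,\psi)$ is rational and can be computed in polynomial time. It is positive definite, because its $\{z_0,z_m\}$ block is positive definite and the Schur complement of that block differs from $5\,\mathrm{Id}$ by a matrix of norm at most $4$.

By (7.2), this matrix lies in $X$ if and only if $\sum_i\epsilon_ic_i=0$ for some choice of signs. This is the partition problem, which is NP-complete [Kar72]. ∎

### 7.1. Discussion

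Theorem 1.2 rules out any description of all the ideals $I_G$ by minors, Pfaffians or other equations whose degrees grow polynomially in the number of vertices. For fully observed graphs, the difficulty lies entirely among the singular matrices, since an invertible matrix can be tested by inverting it. For the latent model $X_{H_m,O}$, the problem is already hard for positive definite matrices.

We have not characterized all graphs for which $I_G$ is the conditional independence ideal. Condition (a) is sufficient, but it does not cover all the generalized Markov chains of [FRS16]. It would also be interesting to know the smallest treewidth at which exponential degrees occur. Our examples have treewidth four.

Finally, Theorem 1.1 supplies the uncolored ideal that a theory of symmetric colorings of circular graphs would start from. Such a theory needs more than the linear forms that suffice for block graphs in [CMMS21].

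**Example 7.3.** Color the four-cycle with one vertex color and one edge color. By Theorem 1.1, the uncolored ideal is generated by cubics. The colored model spans the three-dimensional space of symmetric circulant matrices and satisfies
$$\sigma_{13}(\sigma_{11}+\sigma_{13})-2\sigma_{12}^2=0.$$
This quadric is not in the ideal generated by the uncolored ideal and the linear forms that vanish on the model.

The rank conditions of Section 4 still make sense in the presence of a dihedral symmetry. However, a corner variable can then occur twice in one large rectangle. Extending Theorem 5.1 to that situation is a natural next problem.

## References

[BDM25] B. Biaggi, J. Draisma, M. Mišinová, *Binomiality of colored Gaussian models*, arXiv:2507.06437.

[CGV96] Y. Colin de Verdière, I. Gitler, D. Vertigan, *Réseaux électriques planaires II*, Comment. Math. Helv. 71 (1996).

[CHM23] A. Conner, K. Han, M. Michałek, *Sullivant–Talaska ideal of the cyclic Gaussian graphical model*, arXiv:2308.05561.

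[CIM98] E. Curtis, D. Ingerman, J. Morrow, *Circular planar graphs and resistor networks*, Linear Algebra Appl. 283 (1998).

[CMMS21] J. I. Coons, A. Maraj, P. Misra, M.-Ş. Sorea, *Symmetrically colored Gaussian graphical models with toric vanishing ideals*, arXiv:2111.14817.

[DSS07] M. Drton, B. Sturmfels, S. Sullivant, *Algebraic factor analysis: tetrads, pentads and beyond*, Probab. Theory Related Fields 138 (2007).

[FRS16] A. Fink, J. Rajchgot, S. Sullivant, *Matrix Schubert varieties and Gaussian conditional independence models*, J. Algebraic Combin. 44 (2016).

[GMN13] E. Gorla, J. Migliore, U. Nagel, *Gröbner bases via linkage*, J. Algebra 384 (2013).

[Kar72] R. Karp, *Reducibility among combinatorial problems*, in Complexity of Computer Computations, Plenum, 1972.

[KMY09] A. Knutson, E. Miller, A. Yong, *Gröbner geometry of vertex decompositions and of flagged tableaux*, J. Reine Angew. Math. 630 (2009).

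[Knu08] A. Knutson, *Schubert patches degenerate to subword complexes*, Transform. Groups 13 (2008).

[Lam18] T. Lam, *Electroid varieties and a compactification of the space of electrical networks*, Adv. Math. 338 (2018).

[Lau96] S. Lauritzen, *Graphical Models*, Oxford University Press, 1996.

[MS21] P. Misra, S. Sullivant, *Gaussian graphical models with toric vanishing ideals*, Ann. Inst. Statist. Math. 73 (2021).

[Sni10] M. Snider, *Affine patches on positroid varieties and affine pipe dreams*, arXiv:1011.3705.

[SSS] D. Shen, M. Smith, D. Speyer, *Algebraic geometry of electroid varieties*, preprint (cited from memory).

[STD10] S. Sullivant, K. Talaska, J. Draisma, *Trek separation for Gaussian graphical models*, Ann. Statist. 38 (2010).

[SU10] B. Sturmfels, C. Uhler, *Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry*, Ann. Inst. Statist. Math. 62 (2010).

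[Sul08] S. Sullivant, *Algebraic geometry of Gaussian Bayesian networks*, Adv. in Appl. Math. 40 (2008).
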